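\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oeps}{\bar\varepsilon}
\newcommand{\oeta}{\bar\eta}
\newcommand{\orr}{\bar r}
\newcommand{\oll}{\bar\ell}
\newcommand{\lMod}[1]{#1\text{-}\mathbf{Mod}}
\DeclareMathOperator{\lax}{lax}
\DeclareMathOperator{\oplax}{oplax}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\CoInd}{CoInd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
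\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[When is a two-sided adjoint Frobenius monoidal?]{When is a two-sided adjoint of a monoidal functor Frobenius monoidal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be both left and right adjoint to a strong monoidal functor between arbitrary monoidal categories. Flake, Laugwitz and Posur showed that $F$ is Frobenius monoidal if two projection formula morphisms are mutually inverse. We show that their mere invertibility suffices, after a canonical change of one adjunction. Assuming only one projection formula, $F$ can be made Frobenius monoidal if and only if $F(\one)$ has a dual, and we determine all ambiadjunctions that achieve this. Counterexamples show that neither hypothesis can be omitted. We also find the exact obstruction to a braided Frobenius monoidal lift to Drinfeld centers. As an application, induction along every Frobenius extension of Hopf algebras is Frobenius monoidal.
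\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}

Let $G\colon\cC\to\cD$ be a strong monoidal functor and let $F\colon\cD\to\cC$ be a two-sided adjoint of $G$. The choice of an \emph{ambiadjunction}, that is, of adjunctions $G\dashv F$ and $F\dashv G$, equips $F$ with a lax and an oplax monoidal structure. It also yields four \emph{projection formula morphisms}
\begin{align*}
r_{X,A}&\colon FX\ot A\to F(X\ot GA), & \ell_{A,X}&\colon A\ot FX\to F(GA\ot X),\\
\orr_{X,A}&\colon F(X\ot GA)\to FX\ot A, & \oll_{A,X}&\colon F(GA\ot X)\to A\ot FX,
\end{align*}
for $A\in\cC$ and $X\in\cD$. The first row comes from $G\dashv F$ and the second from $F\dashv G$. Flake, Laugwitz and Posur \cite{FLP3} proved that $F$ is a Frobenius monoidal functor if $\orr=r^{-1}$, and that it lifts to a braided Frobenius monoidal functor $\cZ(\cD)\to\cZ(\cC)$ if also $\oll=\ell^{-1}$.

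These equations depend on the chosen units and counits, so that applying the theorems means finding a good choice. Invertibility of the four morphisms, in contrast, is independent of all choices. It is automatic for rigid categories and for Frobenius extensions of Hopf algebras. Our first result says that a good choice exists as soon as $r$ and $\orr$ are invertible, and that a single object detects this.

\begin{introtheorem}[See Theorem~\ref{thm:existence}]\label{thm:A}
Assume that at least one of the natural transformations $r,\orr,\ell,\oll$ is invertible. The following are equivalent.
\begin{enumerate}
\item Some ambiadjunction makes $F$ a Frobenius monoidal functor.
\item The functor $F$ admits a Frobenius monoidal structure.
\item The object $F(\one)$ has a left or a right dual.
\item Both $r$ and $\orr$ are invertible, or both $\ell$ and $\oll$ are invertible.
\item Some ambiadjunction satisfies $\orr=r^{-1}$ or $\oll=\ell^{-1}$.
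\end{enumerate}
\end{introtheorem}

For a given ambiadjunction, the equation $\orr=r^{-1}$ is not necessary. It is necessary up to an automorphism of $G$.

\begin{introtheorem}[See Theorem~\ref{thm:classification}]\label{thm:B}
Assume that $r$ or $\orr$ is invertible. A given ambiadjunction makes $F$ Frobenius monoidal if and only if there is a natural automorphism $\kappa$ of $G$ such that
\[
r_{X,A}\circ\orr_{X,A}=F(X\ot\kappa_A)\qquad\text{for all $X\in\cD$, $A\in\cC$}.
\]
In this case, $\kappa$ is unique and monoidal, and the Frobenius monoidal structures that extend the lax structure of $F$ are in bijection with $\Aut_\cD(\one)$.
\end{introtheorem}

If $r$ and $\ell$ are invertible, then $F$ lifts to a braided lax monoidal functor $\cZ(F)$ between Drinfeld centers \cite{FLP2}. If also $F(\one)$ has a dual, then each of the equations $\orr=r^{-1}$ and $\oll=\ell^{-1}$ can be arranged separately. The two solutions differ by a monoidal automorphism $\nu$ of $G$, which is the only obstruction on centers.

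\begin{introtheorem}[See Theorem~\ref{thm:center}]\label{thm:C}
Assume that $r$ and $\ell$ are invertible. The following are equivalent.
\begin{enumerate}
\item Some ambiadjunction satisfies both $\orr=r^{-1}$ and $\oll=\ell^{-1}$.
\item The lax structure of $\cZ(F)$ extends to a braided Frobenius monoidal structure.
\item The algebra $\cZ(F)(\one)$ is Frobenius in $\cZ(\cC)$.
\item $F(\one)$ has a dual, and $\nu=a\ot G(-)\ot a^{-1}$ for some $a\in\Aut_\cD(\one)$.
\end{enumerate}
\end{introtheorem}

Under a further assumption, which holds for all Hopf algebras, the failure of these conditions rules out every braided Frobenius monoidal lift of $F$, whatever half-braidings one tries.

\subsection{Background and related work}

Balan \cite{Bal} and Yadav \cite{Yad} deduce that an adjoint of $G$ is Frobenius monoidal from a Frobenius algebra structure on the image of $\one$. They assume projection formulas together with a descent condition, or with exactness and faithfulness of the adjoint. They do not assume that the adjoint is two-sided, so their results and ours are complementary.

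The closest work after \cite{FLP3} is that of Jaklitsch and Yadav \cite{JY} on tensor functors between finite tensor categories. They prove that the two adjoints are isomorphic if the right adjoint is Frobenius monoidal, and they obtain the converse when this adjoint is exact and faithful. Their Theorem~A characterizes the perfect tensor functors whose adjoints are isomorphic as bimodule functors, using the centralizer of $G$ and Shimizu's relative modular object \cite{Shi}. It is the precursor of our Theorem~\ref{thm:C}, in which $\nu$ takes the place of the half-braiding of that object. For Hopf algebras, \cite[Theorem~A]{FLP4} shows that induction along a Frobenius extension is Frobenius monoidal if the extension is of right integral type in the sense of \cite{FMS}. This covers the finite-dimensional and the pointed case. Theorems~\ref{thm:A}--\ref{thm:C} need no linearity, finiteness, rigidity, faithfulness or integrals.

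Dualizability of the image of the unit is a familiar condition in the theory of Wirthm\"uller isomorphisms for symmetric monoidal categories \cite{FHM,BDS}. In particular, Fausk, Hu and May \cite[Section~4]{FHM} show that it makes a comparison map between the adjoints invertible on the image of $G$. Proposition~\ref{prop:normalize} is a relative of this result. The pairing in its proof is also used in \cite[Proposition~2.3.4]{CSY}. Lack \cite{Lack} gives other situations in which an arbitrary natural isomorphism forces a canonical map to be invertible.

\subsection{Description of results}

Theorem~\ref{thm:A} says that one projection formula and a dual of $F(\one)$ together make $F$ Frobenius monoidal. One might hope that either of them is enough. This is false, even in the symmetric case.

\begin{introtheorem}[See Example~\ref{ex:graded} and Theorem~\ref{thm:counter}]\label{thm:D}
In each of the following situations, there is a strong symmetric monoidal functor with a two-sided adjoint $F$ that admits no Frobenius monoidal structure:
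\begin{enumerate}
\item $F(\one)=\one$;
\item $r$ and $\ell$ are both invertible.
\end{enumerate}
\end{introtheorem}

In the two most studied settings, however, no additional hypothesis remains.

\begin{introcorollary}[See Corollary~\ref{cor:rigid} and Theorem~\ref{thm:Hopf}]\label{cor:E}\leavevmode
\begin{enumerate}
\item A right adjoint of a strong monoidal functor between rigid categories admits a Frobenius monoidal structure if and only if it is also a left adjoint of that functor.
\item If $\varphi$ is any morphism of Hopf algebras with $\Ind_\varphi\cong\CoInd_\varphi$, then a suitable ambiadjunction makes $\Ind_\varphi$ Frobenius monoidal.
\end{enumerate}
\end{introcorollary}

Part (1) removes the finiteness and faithfulness assumptions from the result of \cite{JY} mentioned above. Part (2) removes the integral type assumption from \cite[Theorem~A]{FLP4}.

\subsection{Summary of content}

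Section~\ref{sec:prelim} fixes notation and describes the effect of changing an adjunction. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:C} in Section~\ref{sec:center}. The counterexamples are constructed in Section~\ref{sec:counter}. Section~\ref{sec:Hopf} treats Hopf algebras.

\section{Preliminaries}\label{sec:prelim}

We suppress associativity and unit constraints, as well as the structure isomorphisms of strong monoidal functors. An object also denotes its identity morphism.

\subsection{Duals and Frobenius monoidal functors}

We call $\ev\colon A\ot A'\to\one$ an \emph{evaluation} if it satisfies the zigzag identities with some coevaluation $\one\to A'\ot A$, which is then unique. In this case,
\begin{equation}\label{eq:duality}
\Hom(B,A'\ot C)\to\Hom(A\ot B,C),\qquad g\mapsto(\ev\ot C)(A\ot g),
\end{equation}
is bijective for all $B,C$. An object \emph{has a dual} if it occurs as $A$ or as $A'$ in some evaluation. A category is \emph{rigid} if each object has duals on both sides.

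A functor $F$ with a lax and an oplax monoidal structure is \emph{Frobenius monoidal} if
\begin{align}
(\lax_{X,Y}\ot FZ)(FX\ot\oplax_{Y,Z})&=\oplax_{X\ot Y,Z}\lax_{X,Y\ot Z},\label{eq:F1}\\
(FX\ot\lax_{Y,Z})(\oplax_{X,Y}\ot FZ)&=\oplax_{X,Y\ot Z}\lax_{X\ot Y,Z}\label{eq:F2}
\end{align}
for all $X,Y,Z$. Such functors preserve dual pairs and Frobenius algebras \cite{DP}. In a Frobenius algebra $(E,\mu,u,\Delta,\lambda)$, the morphism $\lambda\mu$ is an evaluation with coevaluation $\Delta u$, and $\Delta=(\mu\ot E)(E\ot\Delta u)$. Hence the algebra structure and $\lambda$ determine $\Delta$.

\subsection{Ambiadjunctions and projection formula morphisms}

\begin{context}\label{context}
We are given a strong monoidal functor $G\colon\cC\to\cD$, a functor $F\colon\cD\to\cC$, and
\begin{itemize}
\item an adjunction $G\dashv F$ with unit $\eta_A\colon A\to FGA$ and counit $\eps_X\colon GFX\to X$,
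\item an adjunction $F\dashv G$ with unit $\oeta_X\colon X\to GFX$ and counit $\oeps_A\colon FGA\to A$.
\end{itemize}
\end{context}

This context is in force through Section~\ref{sec:center} unless stated otherwise. We set $\lax_0=\eta_\one$, $\oplax_0=\oeps_\one$, and
\begin{align*}
\lax_{X,Y}&=F(\eps_X\ot\eps_Y)\,\eta_{FX\ot FY}, & \oplax_{X,Y}&=\oeps_{FX\ot FY}\,F(\oeta_X\ot\oeta_Y),\\
r_{X,A}&=F(\eps_X\ot GA)\,\eta_{FX\ot A}, & \orr_{X,A}&=\oeps_{FX\ot A}\,F(\oeta_X\ot GA),\\
\ell_{A,X}&=F(GA\ot\eps_X)\,\eta_{A\ot FX}, & \oll_{A,X}&=\oeps_{A\ot FX}\,F(GA\ot\oeta_X).
\end{align*}
In \cite{FLP3}, the morphisms $r$ and $\orr$ are written $\mathrm{rproj}^{F,G\dashv F}$ and $\mathrm{rproj}^{F,F\dashv G}$. We abbreviate
\[
E=F(\one),\qquad \mu=\lax_{\one,\one}\colon E\ot E\to E,\qquad\lambda=\oeps_\one\colon E\to\one .
\]
Comparing transposes under $G\dashv F$ gives the standard identities
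\begin{gather}
r_{X,A}=\lax_{X,GA}(FX\ot\eta_A),\qquad \lax_{X,Y}=F(X\ot\eps_Y)\,r_{X,FY},\label{eq:rlax}\\
r_{X,\one}=\id,\qquad r_{X,A\ot B}=r_{X\ot GA,B}\,(r_{X,A}\ot B).\label{eq:rmult}
\end{gather}
Context~\ref{context} has two symmetries. Reversing the tensor products exchanges $r$ with $\ell$ and $\orr$ with $\oll$. Passing to opposite categories exchanges the two adjunctions, and so exchanges barred and unbarred morphisms. We freely use the identities obtained from \eqref{eq:rlax} and \eqref{eq:rmult} in these ways.

\begin{definition}
An ambiadjunction is \emph{right normalized} if $r$ and $\orr$ are mutually inverse, and \emph{left normalized} if $\ell$ and $\oll$ are mutually inverse.
\end{definition}

Objects of $\cZ(\cD)$ are pairs $(X,c^X)$ with a half-braiding $c^X_Y\colon X\ot Y\to Y\ot X$. If $r$ and $\ell$ are invertible, then by \cite[Theorem~4.10]{FLP2}
\[
\cZ(F)(X,c^X)=\big(FX,\ (\ell_{A,X}^{-1}\,F(c^X_{GA})\,r_{X,A})_{A\in\cC}\big)
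\]
defines a braided lax monoidal functor $\cZ(\cD)\to\cZ(\cC)$, with the lax structure of $F$. A Frobenius monoidal functor is \emph{braided} if its lax and oplax structures are both compatible with the braidings.

\begin{theorem}[{\cite[Theorems~A and~B]{FLP3}}]\label{thm:FLP}
If the ambiadjunction is right or left normalized, then $(F,\lax,\oplax)$ is Frobenius monoidal. If it is both, then $\lax$ and $\oplax$ make $\cZ(F)$ braided Frobenius monoidal.
\end{theorem}

\subsection{Changing an ambiadjunction}\label{sec:change}

By uniqueness of adjoints, any two adjunctions $G\dashv F$ are related by transport along an automorphism of $F$, and so are any two adjunctions $F\dashv G$. Transport conjugates the associated (op)lax structure and projection formula morphisms. Invertibility of each of $r,\orr,\ell,\oll$ is therefore independent of the ambiadjunction. Transporting both adjunctions along the same automorphism preserves being normalized and being Frobenius monoidal. So we lose nothing by keeping $G\dashv F$ fixed and varying only $F\dashv G$.

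It is convenient to describe this variation through $G$. For a natural automorphism $\kappa\in\Aut(G)$, the \emph{twist by $\kappa$} is the ambiadjunction with the same $\eta,\eps$ and with
\[
\oeps^{\,\kappa}_A=\oeps_A\,F(\kappa_A),\qquad \oeta^{\,\kappa}_X=\kappa_{FX}^{-1}\,\oeta_X .
\]
Every adjunction $F\dashv G$ arises in this way for a unique $\kappa$.

\begin{lemma}\label{lem:twist}
Let $\kappa\in\Aut(G)$.
\begin{enumerate}
\item Twisting by $\kappa$ leaves $(\oplax,\oplax_0)$ unchanged if and only if $\kappa$ is monoidal.
\item If $\kappa$ is monoidal, then $\orr^{\,\kappa}_{X,A}=\orr_{X,A}F(X\ot\kappa_A)$ and $\oll^{\,\kappa}_{A,X}=\oll_{A,X}F(\kappa_A\ot X)$.
\item If $\kappa_A=a\ot GA$ with $a\in\Aut_\cD(\one)$, then $\orr^{\,\kappa}=\orr$ and $\oeps^{\,\kappa}_\one=\lambda F(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (2), (3), and the ``if'' part of (1) follow by substituting into the definitions. Suppose that the oplax structure is unchanged. Comparing $\oplax_0$ gives $\kappa_\one=\id$. Any adjunction $F\dashv G$ satisfies $\oeps_{A\ot B}=(\oeps_A\ot\oeps_B)\oplax_{GA,GB}$. Applying this to both adjunctions, we get
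\[
\oeps_{A\ot B}F(\kappa_{A\ot B})=\big(\oeps_AF(\kappa_A)\ot\oeps_BF(\kappa_B)\big)\oplax_{GA,GB}=\oeps_{A\ot B}F(\kappa_A\ot\kappa_B).
\]
Thus $\kappa_{A\ot B}=\kappa_A\ot\kappa_B$ by adjunction.
\end{proof}

\section{Criteria for a two-sided adjoint to be Frobenius monoidal}\label{sec:main}

\subsection{Normalizing an ambiadjunction}

We first show that there is only one candidate for a right normalized counit with a given component $\lambda$.

\begin{lemma}\label{lem:counit}
Assume that $r$ is invertible. The ambiadjunction is right normalized if and only if
\begin{equation}\label{eq:normalized}
\oeps_A\,r_{\one,A}=\lambda\ot A\qquad\text{for all $A\in\cC$}.
\end{equation}
\end{lemma}

\begin{proof}
Naturality of $\oeps$ and a zigzag identity give
\[
(\lambda\ot A)\,\orr_{\one,A}=\oeps_A\,F\big(G(\lambda)\oeta_\one\ot GA\big)=\oeps_A .
\]
So $\orr=r^{-1}$ implies \eqref{eq:normalized}. Conversely, \eqref{eq:normalized} and \eqref{eq:rmult} imply
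\[
\oeps_{B\ot A}\,r_{GB,A}\,(r_{\one,B}\ot A)=\lambda\ot B\ot A=(\oeps_B\ot A)(r_{\one,B}\ot A),
\]
whence $\oeps_{B\ot A}\,r_{GB,A}=\oeps_B\ot A$. Taking $B=FX$ and using naturality of $r$, we obtain
\[
\orr_{X,A}\,r_{X,A}=\oeps_{FX\ot A}\,r_{GFX,A}\,(F\oeta_X\ot A)=\big(\oeps_{FX}F(\oeta_X)\big)\ot A=\id.\qedhere
\]
\end{proof}

We record one more identity. Let $r$ be invertible, let $f\colon GB\to GA$ be any morphism in $\cD$, and put $f^\sharp=r_{\one,A}^{-1}F(f)\eta_B\colon B\to E\ot A$. The assignment $f\mapsto f^\sharp$ is a bijection $\Hom(GB,GA)\to\Hom(B,E\ot A)$. By \eqref{eq:rlax} and the naturality and associativity of $\lax$,
\begin{equation}\label{eq:sharp}
F(f)\,r_{\one,B}=\lax_{\one,GA}(E\ot r_{\one,A}f^\sharp)=r_{\one,A}\,(\mu\ot A)(E\ot f^\sharp).
\end{equation}

The next proposition shows that the candidate is indeed the counit of an adjunction.

\begin{proposition}\label{prop:normalize}
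Assume that $r$ is invertible and that $E$ has a dual. Let $\alpha_A\colon GA\to GA$ be the unique morphism with
\begin{equation}\label{eq:alpha}
\oeps_A\,F(\alpha_A)=(\lambda\ot A)\,r_{\one,A}^{-1}.
\end{equation}
Then $\alpha$ is a natural automorphism of $G$ with $\alpha_\one=\id$, and the twist by $\alpha$ is right normalized.
\end{proposition}

\begin{proof}
Existence, uniqueness and naturality of $\alpha$, and the equation $\alpha_\one=\id$, follow from the adjunction $F\dashv G$. By Lemma~\ref{lem:counit}, it remains to prove that each $\alpha_A$ is invertible.

\emph{Step 1: there is an evaluation $\ev\colon E\ot E'\to\one$.} By assumption, either this holds or there is an evaluation $E''\ot E\to\one$. In the second case, $E''\ot-$ is left adjoint to $E\ot-\cong FG$. Composing the two given adjunctions shows that $FG$ is left adjoint to itself. Hence $E''\ot-\cong FG$, so $E''\cong E$, and we may take $E'=E$.

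\emph{Step 2: reformulation.} Put $\beta=\lambda\mu\colon E\ot E\to\one$ and consider
\[
\Phi_{B,A}\colon\Hom(B,E\ot A)\to\Hom(E\ot B,A),\qquad g\mapsto(\beta\ot A)(E\ot g).
\]
For $f\colon GB\to GA$, Equations \eqref{eq:sharp} and \eqref{eq:alpha} give
\[
\Phi_{B,A}(f^\sharp)=(\lambda\ot A)\,r_{\one,A}^{-1}\,F(f)\,r_{\one,B}=\oeps_A\,F(\alpha_Af)\,r_{\one,B}.
\]
Now $f\mapsto f^\sharp$ is a bijection, and so is $f'\mapsto\oeps_AF(f')r_{\one,B}$ as a map $\Hom(GB,GA)\to\Hom(E\ot B,A)$. Therefore $\Phi_{B,A}$ is bijective if and only if $f\mapsto\alpha_Af$ is a bijection of $\Hom(GB,GA)$.

\emph{Step 3: from $\one$ to all objects.} Since $\alpha_\one=\id$, the map $\Phi_{B,\one}$ is bijective for every $B$. This says that $(E,\beta)$ represents the functor $\Hom(E\ot-,\one)$. By \eqref{eq:duality}, so does $(E',\ev)$. Hence $\beta=\ev\circ(E\ot j)$ for an isomorphism $j\colon E\to E'$, and $\beta$ is itself an evaluation. By \eqref{eq:duality} again, all maps $\Phi_{B,A}$ are bijective. Step~2 with $B=A$ shows that left multiplication by $\alpha_A$ is a bijection of the monoid $\End(GA)$. Thus $\alpha_A$ is invertible.
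\end{proof}

We call the twist by $\alpha$ the \emph{right normalization} of the ambiadjunction. If $\ell$ is invertible and $E$ has a dual, there is likewise a \emph{left normalization}. Neither changes $\lambda$.

\subsection{Existence of Frobenius monoidal structures}

Theorem~\ref{thm:A} is the combination of the following result with its left-sided version.

\begin{theorem}\label{thm:existence}
In Context~\ref{context}, assume that $r$ or $\orr$ is invertible. The following are equivalent.
\begin{enumerate}
\item For some ambiadjunction, $(F,\lax,\oplax)$ is Frobenius monoidal.
\item The functor $F$ admits a Frobenius monoidal structure.
\item The object $E=F(\one)$ has a dual.
\item Both $r$ and $\orr$ are invertible.
\item Some ambiadjunction is right normalized.
\end{enumerate}
\end{theorem}

\begin{proof}
All five conditions are invariant under passing to opposite categories, so we may assume that $r$ is invertible. The implications (1)$\Rightarrow$(2) and (5)$\Rightarrow$(4) are clear. If (2) holds, then $E$ is a Frobenius algebra, which gives (3). Proposition~\ref{prop:normalize} proves (3)$\Rightarrow$(5), and Theorem~\ref{thm:FLP} proves (5)$\Rightarrow$(1).

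The remaining implication (4)$\Rightarrow$(3) is standard, cf.\ \cite{Bal}. Regard $\cD$ as a right $\cC$-module category through $G$. If $r$ and $\orr$ are invertible, then $R=(F,r^{-1})$ and $L=(F,\orr)$ are right $\cC$-module functors, and $L\dashv G$ and $G\dashv R$ are adjunctions of right $\cC$-module functors \cite[Section~3.3]{FLP3}. This does not require the two module structures on $F$ to agree. Composing gives an adjunction $LG\dashv RG$ of right module endofunctors of $\cC$. These endofunctors form a monoidal category that is equivalent to $\cC$ by evaluation at $\one$. So $LG(\one)=E$ and $RG(\one)=E$ form a dual pair.
\end{proof}

If one of the categories is rigid, no projection formula needs to be assumed.

\begin{corollary}\label{cor:rigid}
Let $G\colon\cC\to\cD$ be strong monoidal with a right adjoint $F$.
\begin{enumerate}
\item Let $\cC$ be rigid and $F$ a two-sided adjoint. Then some ambiadjunction makes $F$ Frobenius monoidal.
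\item Let $\cD$ be rigid and $F$ a two-sided adjoint. Then some ambiadjunction makes $F$ Frobenius monoidal if and only if every $FX$ has duals on both sides.
\item Let $\cC$ and $\cD$ be rigid. Then $F$ admits a Frobenius monoidal structure if and only if $F$ is also left adjoint to $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
We recall an argument from \cite[Section~1]{FHM}. Given an evaluation $A\ot A'\to\one$, composition with $r_{X,A}$ equals the bijection
\begin{align*}
\Hom(B,FX\ot A)&\cong\Hom(B\ot A',FX)\cong\Hom(GB\ot GA',X)\\
&\cong\Hom(GB,X\ot GA)\cong\Hom(B,F(X\ot GA)).
\end{align*}
So $r_{X,A}$ is invertible for such $A$. Part (1) now follows from Theorem~\ref{thm:existence}.

In (2), the condition is necessary because Frobenius monoidal functors preserve dual pairs. Assume that it holds. Let $\cC_0\subseteq\cC$ be the full subcategory of those $A$ for which all $r_{X,A}$ are invertible. It is a monoidal subcategory by \eqref{eq:rmult}. By the first paragraph, it contains all $FX$, as well as an object $E''$ with an evaluation $E''\ot E\to\one$. The ambiadjunction restricts to $\cC_0$, and Theorem~\ref{thm:existence} applies to the restriction. Hence $\oplax$, conjugated by some $\tau\in\Aut(F)$, forms a Frobenius monoidal structure with $\lax$. Transporting the original adjunction $F\dashv G$ along $\tau$ gives the required ambiadjunction.

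In (3), one direction is (1). If $F$ is Frobenius monoidal, then $F(X^*)\cong(FX)^*$ naturally in $X$, so that there are natural bijections
\[
\Hom(FX,A)\cong\Hom(A^*,F(X^*))\cong\Hom((GA)^*,X^*)\cong\Hom(X,GA).\qedhere
\]
\end{proof}

\subsection{Which ambiadjunctions give Frobenius monoidal functors?}

\begin{lemma}\label{lem:unique}
Assume that $r$ is invertible.
\begin{enumerate}
\item The counit of any Frobenius algebra structure on the algebra $(E,\mu,\eta_\one)$ equals $\lambda F(a)$ for a unique $a\in\Aut_\cD(\one)$.
\item An oplax structure $(d,d_0)$ that forms a Frobenius monoidal structure with $\lax$ is determined by $d_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By adjunction, the counit is $\lambda'=\lambda F(a)$ for a unique $a\in\End_\cD(\one)$. For $f\in\End_\cD(\one)$, Equation~\eqref{eq:sharp} gives $\lambda F(af)=\lambda'\mu(E\ot f^\sharp)$. Since $\lambda'\mu$ is an evaluation, it follows from \eqref{eq:duality} that $f\mapsto af$ is bijective. So $a$ is invertible.

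(2) The morphism $d_{\one,\one}$ is the comultiplication of a Frobenius algebra with counit $d_0$, so it is determined by $d_0$. Special cases of \eqref{eq:F2} and \eqref{eq:F1} read
\begin{align*}
d_{\one,GA}\,\lax_{\one,GA}&=(E\ot\lax_{\one,GA})(d_{\one,\one}\ot FGA),\\
d_{X,GA}\,\lax_{X,GA}&=(\lax_{X,\one}\ot FGA)(FX\ot d_{\one,GA}).
\end{align*}
Each $\lax_{X,GA}$ is a split epimorphism by \eqref{eq:rlax}. Hence these equations determine first $d_{\one,GA}$ and then $d_{X,GA}$. Finally, naturality of $d$ and a zigzag identity give
\[
d_{X,Y}=(FX\ot\oeps_{FY})\,d_{X,GFY}\,F(X\ot\oeta_Y).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:classification}
In Context~\ref{context}, assume that $r$ or $\orr$ is invertible. The following are equivalent.
\begin{enumerate}
\item $(F,\lax,\oplax)$ is Frobenius monoidal.
\item There is $\kappa\in\Aut(G)$ with $r_{X,A}\,\orr_{X,A}=F(X\ot\kappa_A)$ for all $X,A$.
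\end{enumerate}
If they hold, then $\kappa$ is unique and monoidal. Moreover, for each $a\in\Aut_\cD(\one)$ there is exactly one Frobenius monoidal structure extending $\lax$ with counit $\lambda F(a)$. These are all such structures, and each comes from a right normalized ambiadjunction.
\end{theorem}

\begin{proof}
Assume (1). By Theorem~\ref{thm:existence}, $r$ is invertible and $E$ has a dual, so Proposition~\ref{prop:normalize} provides $\alpha$. By Theorem~\ref{thm:FLP}, the twist by $\alpha$ gives a Frobenius monoidal structure, whose counit is again $\lambda$. By Lemma~\ref{lem:unique}(2), this structure equals the given one. Lemma~\ref{lem:twist} now shows that $\alpha$ is monoidal and that $\orr_{X,A}F(X\ot\alpha_A)=r_{X,A}^{-1}$. This is (2) with $\kappa=\alpha^{-1}$.

Assume (2). Then $r$ and $\orr$ are both invertible. By adjunction, a morphism with source $GA$ is determined by its image under $F$. Hence $\kappa$ is unique, and $\kappa_\one=\id$. By \eqref{eq:rmult} and its barred version,
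\begin{align*}
F(\kappa_{A\ot B})&=r_{GA,B}\,(r_{\one,A}\orr_{\one,A}\ot B)\,\orr_{GA,B}\\
&=F(\kappa_A\ot GB)\,r_{GA,B}\,\orr_{GA,B}=F(\kappa_A\ot\kappa_B).
\end{align*}
So $\kappa$ is monoidal. By Lemma~\ref{lem:twist}, the twist by $\kappa^{-1}$ is right normalized and has the same oplax structure. Theorem~\ref{thm:FLP} gives (1).

For the last assertions, twist the right normalization by $a\ot G(-)$. By Lemma~\ref{lem:twist}(3), the result is right normalized and has $\oplax_0=\lambda F(a)$. Lemma~\ref{lem:unique} shows that there are no further structures.
\end{proof}

\begin{corollary}\label{cor:twists}
Assume that the ambiadjunction is right normalized. Its twist by $\kappa\in\Aut(G)$ makes $F$ Frobenius monoidal if and only if $(\kappa_\one^{-1}\ot\kappa_A)_{A\in\cC}$ is monoidal.
\end{corollary}

\begin{proof}
The twist by $\kappa_\one\ot G(-)$ is right normalized and has the same $\oplax_0$ as the twist by $\kappa$. By Lemma~\ref{lem:unique}(2), the latter gives a Frobenius monoidal functor if and only if the two oplax structures agree. Apply Lemma~\ref{lem:twist}(1).
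\end{proof}

\section{The obstruction to lifting to Drinfeld centers}\label{sec:center}

In this section, $r$ and $\ell$ are invertible. The algebra $\cZ(F)(\one)$ is then $E$ with the half-braiding $\sigma_A=\ell_{A,\one}^{-1}\,r_{\one,A}$.

\subsection{Comparing the two normalizations}

Assume that $E$ has a dual. The right and left normalizations have the counits
\[
\oeps^{\,\mathrm{right}}_A=(\lambda\ot A)\,r_{\one,A}^{-1},\qquad\oeps^{\,\mathrm{left}}_A=(A\ot\lambda)\,\ell_{A,\one}^{-1}.
\]

\begin{definition}
Let $\nu\in\Aut(G)$ be given by $\oeps^{\,\mathrm{left}}_A=\oeps^{\,\mathrm{right}}_AF(\nu_A)$. We call $\nu$ \emph{inner} if there is $a\in\Aut_\cD(\one)$ with $\nu_A=a\ot GA\ot a^{-1}$ for all $A$.
\end{definition}

If $\cD$ is linear over a field $\Bbbk$ and $\End_\cD(\one)=\Bbbk$, then being inner just means $\nu=\id$.

\begin{lemma}\label{lem:nu}
The automorphism $\nu$ is monoidal. It is the identity if and only if $\lambda\colon(E,\sigma)\to\one$ is a morphism in $\cZ(\cC)$. Replacing $\lambda$ by $\lambda F(a)$, for $a\in\Aut_\cD(\one)$, replaces $\nu_A$ by $a^{-1}\ot\nu_A\ot a$.
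\end{lemma}

\begin{proof}
Both normalizations give Frobenius monoidal structures with counit $\lambda$. These agree by Lemma~\ref{lem:unique}(2), so $\nu$ is monoidal by Lemma~\ref{lem:twist}(1). The condition $(A\ot\lambda)\sigma_A=\lambda\ot A$ is equivalent to $\oeps_A^{\,\mathrm{left}}=\oeps_A^{\,\mathrm{right}}$, which proves the second claim. By naturality of $r$ and $\ell$, passing to $\lambda F(a)$ precomposes $\oeps_A^{\,\mathrm{right}}$ with $F(a\ot GA)$ and $\oeps_A^{\,\mathrm{left}}$ with $F(GA\ot a)$. This proves the third.
\end{proof}

\subsection{Conditions for a braided Frobenius monoidal lift}

We say that $\cD$ has \emph{enough central objects} if every object admits a monomorphism into an object underlying an object of $\cZ(\cD)$, or if every object admits an epimorphism from such an object.

\begin{theorem}\label{thm:center}
In Context~\ref{context}, assume that $r$ and $\ell$ are invertible. The following are equivalent.
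\begin{enumerate}
\item Some ambiadjunction is both left and right normalized.
\item The lax structure of $\cZ(F)$ extends to a braided Frobenius monoidal structure.
\item The algebra $(E,\sigma)$ admits a Frobenius algebra structure in $\cZ(\cC)$.
\item The object $E$ has a dual and $\nu$ is inner.
\end{enumerate}
If $\cD$ has enough central objects, they are also equivalent to:
\begin{enumerate}
\item[(5)] For some ambiadjunction, $(F,\lax,\oplax)$ lifts along the forgetful functors to a braided Frobenius monoidal functor $\widetilde F\colon\cZ(\cD)\to\cZ(\cC)$, with arbitrary half-braidings.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:FLP} and Section~\ref{sec:change}, (1) implies (2) and (5). Evaluating at $\one$ gives (2)$\Rightarrow$(3). If (3) holds, then $E$ has a dual, and by Lemma~\ref{lem:unique}(1) some $\lambda F(a)$ with $a$ invertible is a morphism in $\cZ(\cC)$. Lemma~\ref{lem:nu} gives $a^{-1}\ot\nu_A\ot a=\id$, which is (4). If (4) holds, then we can change $\lambda$ so that $\nu=\id$. The two normalizations then coincide, which gives (1).

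Now assume (5), and work with the ambiadjunction provided there. Suppose first that the condition on monomorphisms holds. Write $\widetilde F(\one)=(E,c)$. We claim that $c=\sigma$. Given $A\in\cC$, choose a monomorphism $f\colon GA\to Y$, where $Y$ underlies an object of $\cZ(\cD)$, and put $g=F(f)\eta_A\colon A\to FY$. Since $\widetilde F$ is braided, $\lax_{Y,\one}c_{FY}=\lax_{\one,Y}$. Using \eqref{eq:rlax} and naturality of $c$, we find
\begin{align*}
F(f)\,\ell_{A,\one}\,c_A&=\lax_{Y,\one}(g\ot E)\,c_A=\lax_{Y,\one}\,c_{FY}\,(E\ot g)\\
&=\lax_{\one,Y}(E\ot g)=F(f)\,r_{\one,A}.
\end{align*}
The right adjoint $F$ preserves monomorphisms, so $c_A=\sigma_A$. Since $\widetilde F(\one)$ is a Frobenius algebra, (3) holds, and hence so does (1).

Suppose instead that the condition on epimorphisms holds. By (5), $E$ has a dual, so $\orr$ and $\oll$ are invertible by Theorem~\ref{thm:existence} and its left-sided version. Inverting half-braidings identifies $\cZ(\cC^{\mathrm{op}})$ with $\cZ(\cC)^{\mathrm{op}}$, and similarly for $\cD$. Under these identifications, (1) and (5) are invariant under passing to opposite categories. So the previous case applies.
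\end{proof}

The next corollary should be compared with the results of \cite{JY} on central functors between finite tensor categories and on separable fusion categories.

\begin{corollary}\label{cor:separable}
Assume that $r$ and $\ell$ are invertible and that $E$ has a dual; both hold if $\cC$ is rigid. Then $\cZ(F)$ is braided Frobenius monoidal, for a suitable ambiadjunction, in each of the following cases.
\begin{enumerate}
\item $\cC$ is braided and $G$ lifts to a braided monoidal functor $\cC\to\cZ(\cD)$.
\item $E$ is a separable algebra in $\cC$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\Psi$ be the braiding of $\cC$. Naturality of the half-braiding of $GA$ with respect to $\eps_\one$ gives $(\eps_\one\ot GA)G(\Psi_{A,E})=GA\ot\eps_\one$. Transposing, we get $r_{\one,A}\Psi_{A,E}=\ell_{A,\one}$, that is, $\sigma_A=\Psi_{A,E}^{-1}$. So $\lambda$ is a morphism in $\cZ(\cC)$, and $\nu=\id$.

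(2) We may assume that the ambiadjunction is right normalized. Put $z=\eps_\one\oeta_\one\in\End_\cD(\one)$. By Lemma~\ref{lem:twist}(2), $\ell_{A,\one}\oll_{A,\one}=F(\nu_A^{-1})$. The definitions of the projection formula morphisms therefore give
\begin{align*}
z\ot GA&=\eps_{GA}\,G(r_{\one,A}\orr_{\one,A})\,\oeta_{GA}=\eps_{GA}\oeta_{GA},\\
GA\ot z&=\eps_{GA}\,G(\ell_{A,\one}\oll_{A,\one})\,\oeta_{GA}=\nu_A^{-1}\eps_{GA}\oeta_{GA}.
\end{align*}
Thus $\nu$ is inner provided that $z$ is invertible.

Put $\Delta=\oplax_{\one,\one}$. By \eqref{eq:rlax} and its barred version, $\mu\Delta=F(z)$. Separability gives $e\colon\one\to E\ot E$ with $\mu e=\eta_\one$ and $(\mu\ot E)(E\ot e)=(E\ot\mu)(e\ot E)$. Write $w=(\lambda\ot E)e$ as $F(b)\eta_\one$ with $b\in\End_\cD(\one)$, so that $\mu(w\ot E)=F(b)$. A zigzag identity for $\lambda\mu$ and $\Delta\eta_\one$ yields
\[
e=(E\ot\lambda\mu\ot E)(\Delta\eta_\one\ot e)=\big(E\ot\mu(w\ot E)\big)\Delta\eta_\one=(E\ot Fb)\,\Delta\eta_\one .
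\]
Applying $\mu$ gives $\eta_\one=F(bz)\eta_\one$, so $bz=\id$. As $\End_\cD(\one)$ is commutative, $z$ is invertible.
\end{proof}

\section{Two-sided adjoints that are not Frobenius monoidal}\label{sec:counter}

\subsection{A dual of $F(\one)$ does not suffice}

\begin{example}\label{ex:graded}
Let $\cD$ be the category of finite-dimensional vector spaces graded by $\{0,1,2,\dots\}$, and let $L_n$ be a line in degree $n$. Let $G\colon\cC\to\cD$ be the inclusion of the full monoidal subcategory of spaces that vanish in degree $1$. The functor $F$ that deletes the component of degree $1$ is a two-sided adjoint, and $F(\one)=\one$.

Suppose that $F$ has any Frobenius monoidal structure. By the unit and counit axioms, the left side of \eqref{eq:F1} is invertible when $Y=\one$. Hence $\lax_{L_2,L_3}$ and $\oplax_{L_3,L_2}$ are nonzero maps between lines. For $(X,Y,Z)=(L_2,L_1,L_2)$, the right side of \eqref{eq:F1} is therefore nonzero. The left side vanishes because $FL_1=0$, a contradiction.
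\end{example}

\subsection{The projection formulas for one adjunction do not suffice}

\begin{theorem}\label{thm:counter}
There are $\mathbb R$-linear additive symmetric monoidal categories $\cC,\cD$ with finite-dimensional morphism spaces, and a strong symmetric monoidal functor $G\colon\cC\to\cD$ with a two-sided adjoint $F$, such that $r$ and $\ell$ are invertible but $F(\one)$ has no dual. In particular, $F$ admits no Frobenius monoidal structure.
\end{theorem}

The example is a limit of the restriction functors for the symmetric groups $\mathfrak S_N\subset\mathfrak S_{N+1}$. It is a normed variant of the ultraproduct description of Deligne's categories \cite{Del,Har}, and may be thought of as their degeneration at $t=\infty$. Degenerating a rigid category to obtain a non-rigid one with similar adjunctions is a known idea. The $\mathfrak{sl}_2$-crystals used by Halbig and Zorman \cite{HZ} are an instance, and \cite{EP} studies the failure of rigidity in the braided case.

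\begin{proof}
\emph{Step 1: the categories.} Fix a non-principal ultrafilter $\omega$ on the positive integers. For a finite set $S$, let $I(S)_N$ be the $\mathfrak S_N$-set of injections $S\to\{1,\dots,N\}$. An object of $\cD$ is a sequence $P=(P_N)$ of finite $\mathfrak S_N$-sets such that $P_N\cong\coprod_iI(S_i)_N$ for all large $N$, where $(S_i)$ is a finite list of finite sets independent of $N$.

Give the space $\mathbb R^{P_N}$ of functions on $P_N$ the supremum norm. A morphism $P\to Q$ is a sequence of equivariant linear maps $T_N\colon\mathbb R^{P_N}\to\mathbb R^{Q_N}$ with bounded operator norms, modulo the sequences with $\lim_\omega\|T_N\|=0$. The operator norm of a matrix is its largest absolute row sum. Hence $\|T\ot T'\|=\|T\|\,\|T'\|$, and pullback along a map of sets has norm at most $1$.

For $x\in I(S)_N$ and $y\in I(T)_N$, the relation $y^{-1}x=\{(s,t)\mid x(s)=y(t)\}$ is a partial bijection from $S$ to $T$. The pairs with $y^{-1}x=f$ form a copy of $I(S\cup_fT)_N$, where $S\cup_fT$ is obtained by gluing along $f$. So objects are closed under Cartesian products. This makes $\cD$ a symmetric monoidal category, in which disjoint unions are direct sums. Define $\cC$ in the same way, using $\mathfrak S_{N+1}$ and $\{1,\dots,N+1\}$ at the index $N$.

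\emph{Step 2: the adjunction $G\dashv F$.} Let $G$ be restriction, and let $(FP)_N=\mathfrak S_{N+1}\times_{\mathfrak S_N}P_N$. These send objects to objects, since
\[
I(S)_{N+1}|_{\mathfrak S_N}\cong I(S)_N\sqcup\coprod_{s\in S}I(S\setminus\{s\})_N,\qquad
\mathfrak S_{N+1}\times_{\mathfrak S_N}I(S)_N\cong I(S\sqcup\{*\})_{N+1}.
\]
On spaces of functions, $F$ is coinduction. It replaces a matrix by a block diagonal matrix with $N+1$ copies of it, and so preserves norms. The unit and counit of the adjunction between restriction and coinduction are the pullbacks along
\[
\mathfrak S_{N+1}\times_{\mathfrak S_N}Q_N\to Q_N,\quad[g,y]\mapsto gy,\qquad
P_N\to\mathfrak S_{N+1}\times_{\mathfrak S_N}P_N,\quad x\mapsto[1,x].
\]
They are bounded, so we obtain an adjunction $G\dashv F$. The morphism $r_{P,Q}$ is the pullback along the bijection $[g,(x,y)]\mapsto([g,x],gy)$. Hence $r$ is invertible, and by symmetry so is $\ell$.

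\emph{Step 3: composition in $\cD$.} For a partial bijection $f$ from $S$ to $T$ and $N\ge|S|+|T|$, define $e_f\colon\mathbb R^{I(S)_N}\to\mathbb R^{I(T)_N}$ by letting $(e_f\phi)(y)$ be the average of $\phi(x)$ over all $x$ with $y^{-1}x=f$. The $e_f$ form a basis of the equivariant maps, and $\|\sum_fa_fe_f\|=\sum_f|a_f|$. Since bounded real sequences converge along $\omega$, the $e_f$ also form a basis of $\Hom_\cD(I(S),I(T))$.

We claim that $e_ge_f=e_{gf}$ in $\cD$ for every partial bijection $g$ from $T$ to $U$. Fix $z\in I(U)_N$. Choose $y$ uniformly subject to $z^{-1}y=g$, and then $x$ uniformly subject to $y^{-1}x=f$. At the index $N$, the coefficient of $e_h$ in $e_ge_f$ is the probability that $z^{-1}x=h$. We have $z^{-1}x=gf$ unless $x(s)$ lies in the image of $z$ for some $s$ outside the domain of $f$. Each such $x(s)$ is uniformly distributed on the complement of the image of $y$. So the exceptional event has probability at most $|S||U|/(N-|T|)$. This tends to $0$, which proves the claim.

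\emph{Step 4: the adjunction $F\dashv G$.} Define a linear form $\theta$ on each $\End(I(S))$ by $\theta(e_f)=2^{\mathrm{fix}(f)}$, where $\mathrm{fix}(f)$ is the number of fixed points. Let $f,f'\subseteq S\times T$ be partial bijections and let $g$ be the inverse of $f'$. By Step~3,
\[
\theta(e_ge_f)=\theta(e_fe_g)=2^{|f\cap f'|}=\sum_h\zeta_{h,f}\,\zeta_{h,f'} .
\]
Here $h$ runs over the partial bijections from $S$ to $T$, and $\zeta_{h,f}$ is $1$ if $h\subseteq f$ and $0$ otherwise. The matrix $\zeta$ is unitriangular, so this pairing is nondegenerate.

Extend $\theta$ to direct sums by summing over diagonal entries. This is independent of the decomposition because $\theta(uv)=\theta(vu)$. The pairings $(u,v)\mapsto\theta(uv)$ give isomorphisms $\Hom(P,Q)\cong\Hom(Q,P)^*$ that are natural in $P$ and $Q$. The same holds in $\cC$. We obtain natural isomorphisms
\[
\Hom_\cC(FP,Q)\cong\Hom_\cC(Q,FP)^*\cong\Hom_\cD(GQ,P)^*\cong\Hom_\cD(P,GQ),
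\]
so $F$ is also left adjoint to $G$.

\emph{Step 5: $E=F(\one)$ has no dual.} We have $E_N=\{1,\dots,N+1\}$. Since $\cC$ is symmetric, it suffices to exclude an evaluation $v\colon E\ot Q\to\one$ with coevaluation $w\colon\one\to Q\ot E$. Represent these by matrices $v_N(x,y)$ and $w_N(y,x)$, and put $T_N=(v_N\ot\id)(\id\ot w_N)$. The ordinary trace of $T_N$ satisfies
\[
|\operatorname{Tr}T_N|=\Big|\sum_{x,y}v_N(x,y)\,w_N(y,x)\Big|\le\|v_N\|\,\|w_N\|,
\]
because $\|v_N\|=\sum|v_N(x,y)|$ and $\|w_N\|=\max|w_N(y,x)|$. So these traces are bounded. On the other hand, the zigzag identity gives $\|T_N-\id\|\le\frac12$ for infinitely many $N$. For such $N$, every diagonal entry of $T_N$ is at least $\frac12$, so $\operatorname{Tr}T_N\ge(N+1)/2$. This is a contradiction.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:existence}, invertibility of either of the pairs $(r,\orr)$ and $(\ell,\oll)$ forces $F(\one)$ to have a dual. By Theorem~\ref{thm:counter} and its opposite, invertibility of $(r,\ell)$ or of $(\orr,\oll)$ does not. We do not decide this for the mixed pairs $(r,\oll)$ and $(\orr,\ell)$. The criteria of Section~\ref{sec:main} apply to these cases regardless.
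\end{remark}

\section{Induction along morphisms of Hopf algebras}\label{sec:Hopf}

Let $\varphi\colon K\to H$ be a morphism of Hopf algebras with bijective antipodes over a field $\Bbbk$, of any dimension. We take $G=\Res_\varphi\colon\lMod H\to\lMod K$ and $F=\Ind_\varphi=H\ot_K-$, with the standard adjunction $F\dashv G$. Assume that $\Ind_\varphi\cong\CoInd_\varphi$. We use the following facts from \cite[Sections~5.2--5.4]{FLP3}.
\begin{itemize}
\item Adjunctions $G\dashv F$ correspond to \emph{Frobenius morphisms}, that is, to $K$-bimodule maps $\tr\colon H\to K$ for which $h\mapsto\tr((-)h)$ is a bijection $H\to\Hom_K(H,K)$. The counit is $h\ot v\mapsto\tr(h)v$.
\item Given one Frobenius morphism $\tr$, every other one is $\tr((-)c)$ for a unique unit $c\in H$ that commutes with $\varphi(K)$.
\item All four projection formula morphisms are invertible.
\item The ambiadjunction is right (left) normalized if and only if $\tr$ is a morphism of right (left) $H$-comodules, where $K$ is a comodule through $\varphi$. If such a Frobenius morphism exists, it is unique up to a scalar.
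\end{itemize}

\begin{theorem}\label{thm:Hopf}
Assume that $\Ind_\varphi\cong\CoInd_\varphi$. Let $\Gamma$ be the group of grouplike elements of $H$ that commute with $\varphi(K)$.
\begin{enumerate}
\item There is a Frobenius morphism $\tr_0$ that is a morphism of right $H$-comodules. It makes $\Ind_\varphi$ a Frobenius monoidal functor.
\item The Frobenius morphisms that make $\Ind_\varphi$ Frobenius monoidal are exactly the maps $s\tr_0((-)g)$ with $s\in\Bbbk^\times$ and $g\in\Gamma$.
\item There is a unique $g_\varphi\in\Gamma$ such that $\tr_0((-)g_\varphi)$ is a morphism of left $H$-comodules. The functor $\Ind_\varphi$, with the lax and oplax structures given by some Frobenius morphism, lifts to a braided Frobenius monoidal functor $\cZ(\lMod K)\to\cZ(\lMod H)$ if and only if $g_\varphi=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:existence}, after transporting a right normalized ambiadjunction so that $F\dashv G$ is the standard adjunction.

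The automorphisms of $G$ are given by the action of the units of $H$ that commute with $\varphi(K)$. Evaluating on $H\ot H$ shows that the monoidal ones correspond to $\Gamma$. Transport along the automorphism $h\ot v\mapsto hc\ot v$ of $F$ identifies the ambiadjunction of $\tr_0((-)c)$ with the twist of the ambiadjunction of $\tr_0$ by the action of $c^{-1}$. So (2) follows from Corollary~\ref{cor:twists}.

By Lemma~\ref{lem:nu}, $\nu$ is the action of $g_\varphi^{-1}$ for some $g_\varphi\in\Gamma$. The Frobenius morphism $\tr_0((-)g_\varphi)$ then corresponds to the left normalization. The element $g_\varphi$ is unique because proportional grouplike elements are equal. Moreover, $\nu$ is inner if and only if $g_\varphi=1$. By Theorem~\ref{thm:center}, it remains to see that $\lMod K$ has enough central objects. For a $K$-module $V$, the space $K\ot V$ with the coaction $\Delta_K\ot\id$ and the action
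\[
k\cdot(l\ot v)=k_{(1)}\,l\,S(k_{(3)})\ot k_{(2)}v
\]
is a Yetter--Drinfeld module, and hence an object of $\cZ(\lMod K)$. Applying the counit of $K$ to the first factor gives a $K$-linear surjection $K\ot V\to V$.
\end{proof}

\begin{example}
Let $H=u_\epsilon(\mathfrak{sl}_2)$ be the small quantum group at a complex root of unity of odd order $n\ge3$, with generators $e,f,k$. Let $K$ be the Hopf subalgebra generated by $k$. By \cite[Section~5.3]{FLP3}, each unit $a\in K$ gives a Frobenius morphism
\[
\tr_a(f^ie^j)=\delta_{i,n-1}\delta_{j,n-1}\,k^{n-1}a,
\]
which is a morphism of right $H$-comodules exactly when $a$ is a scalar. Theorem~\ref{thm:Hopf}(2) shows that $\tr_a$ makes induction Frobenius monoidal exactly when $a$ is a scalar multiple of a power of $k$.

The computation in \cite[Section~5.4]{FLP3} gives $(\id\ot\tr_1)\Delta_H(f^{n-1}e^{n-1})=k\ot k^{-1}$, from which $g_\varphi=k^2\ne1$. Thus $\tr_k$ gives a Frobenius monoidal functor although its ambiadjunction is neither left nor right normalized. Also, by Theorem~\ref{thm:Hopf}(3), no choice of half-braidings gives a braided Frobenius monoidal lift to the centers. Finally, by Theorem~\ref{thm:center}, the algebra $E$ is Frobenius in $\lMod H$ while $(E,\sigma)$ is not Frobenius in $\cZ(\lMod H)$. The passage from $\cC$ to $\cZ(\cC)$ stated in Section~3.1 of the arXiv version of \cite{Yad} therefore needs an additional hypothesis.
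\end{example}

\end{document}
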